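\documentclass[leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{thm}[subsection]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{A short proof of the integrality of $p$-adic iterated integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

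\begin{abstract}
We give short proofs of Chatzistamatiou's theorems on the integrality of the Frobenius invariant path: the reduction from a punctured curve to the complete curve, the construction of the path for the projective line and for elliptic curves, and the lower bound for the valuations of $p$-adic multiple zeta values. The path is obtained as a $p$-adic limit, which exists because Frobenius multiplies residues by $p$.
\end{abstract}

\maketitle

\section*{Introduction}

By the work of Besser \cite{Bes} and Vologodsky \cite{Vol}, Coleman's iterated integrals \cite{Col} are the matrix coefficients of one isomorphism between two fibre functors on unipotent connections, the \emph{Frobenius invariant path}. This path is constructed after inverting $p$. Chatzistamatiou \cite{Cha} proved that, on a curve over the Witt vectors, an integral invariant path for connections without poles extends uniquely to connections with logarithmic poles. He deduced integrality for the projective line, and for elliptic curves when the reductions of the end points differ by a point of order prime to $p$. He also obtained a lower bound for the valuations of $p$-adic multiple zeta values. The same bound is due to Akagi, Hirose and Yasuda, who construct an integral model, with Frobenius action, for the cohomology of certain log schemes; see the report \cite{Aka}.

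The proof in \cite{Cha} develops Tannakian duality over a ring and solves the invariance equation step by step along the powers of the augmentation ideal. For this one has to compute the graded pieces and the action of Frobenius on them, and to show, with the help of Poincar\'e duality, that dividing by the ideal of a residue creates no torsion.

We need none of these steps. For the projective line our argument is the following. A natural transformation between two fibres is a noncommutative power series in the residues. The residues of the $n$-th Frobenius pullback of any connection are divisible by $p^n$. Hence the $n$-th Frobenius iterate of a series without constant term is divisible by $p^n$. It follows that the iterates of the series $1$ converge, and the limit is an integral invariant path. On an arbitrary curve the same divisibility holds up to a bounded power of $p$, and a bounded loss does not affect convergence. This is why the torsion can be ignored.

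Section \ref{s-residues} proves this estimate (Proposition \ref{p-key}), and Section \ref{s-frobenius} recalls the definitions of Frobenius and of the base points. The main theorems, \cite[Theorems 4.2 and 4.3]{Cha}, are proved in Section \ref{s-main} as Theorems \ref{t-reduction} and \ref{t-path}. In Section \ref{s-mzv} we obtain the bounds \cite[Theorem 5.3 and Corollary 5.5]{Cha}. All primes are allowed, and no result of \cite{Cha} is used. One point in \cite{Cha} needs a correction: the Frobenius structure attached there to a point with bad reduction is not always integral, and neither are the Coleman integrals at such a point (Remark \ref{r-bad}). Theorem \ref{t-path} is formulated so that it includes these points whenever their Frobenius structure is integral.

Several ingredients come from earlier work. Jarossay \cite{Jar} treats Frobenius as a contraction, with $p$ inverted, for the projective line minus $0$, $\infty$ and the $N$-th roots of unity. The tower of universal extensions in Lemma \ref{l-universal} is that of \cite{Had,AIK,Cha}; we check that no vanishing of $\Ext^2$ is required. From \cite{Cha} we take the ideas of exploiting the effect of Frobenius on residues and of using a multiplication map on an elliptic curve, as well as the divided power lattice of Section \ref{s-mzv}.

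\section{Unipotent connections with small residues}\label{s-residues}

\subsection{}\label{ss-setup}
Throughout, $k$ is a perfect field of characteristic $p$, and $W=W(k)$ has Frobenius $\sigma$ and fraction field $K$. We fix a smooth projective geometrically connected curve $X$ over $W$ and a possibly empty sum $D$ of disjoint sections. We write $X_0$ for the special fibre and $\hat X$ for the $p$-adic completion.

All groups $\Hom$ and $\Ext^1$ of connections are taken in the abelian category of $\OO_{\hat X}$-modules with a connection having logarithmic poles along $D$. Put $\one=(\OO_{\hat X},d)$, so that $\Hom(\one,\one)=W$ and $\Hom(\one,\one/p)=k$. A connection is \emph{trivial} if it is isomorphic to some $\one^m$. Let $\U$ be the full subcategory of iterated extensions of $\one$, and let $\U'\subset\U$ consist of the objects without poles, that is, with zero residues. For $E\in\U$, the $W$-module $\Ext^1(E,\one)$ is the first logarithmic de Rham cohomology of $E^\vee$, so it is finitely generated.

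By a \emph{subobject} of $E\in\U$ we mean a subconnection $N$ such that $N$ and $E/N$ belong to $\U$. Let $\U_r$ be the full subcategory formed by the objects $E$ having a filtration $0\subset E_0\subset\dots\subset E_r=E$ with trivial graded pieces, together with their quotients by subobjects. Put $\U'_r=\U'\cap\U_r$.

A \emph{fibre functor} is an exact $W$-linear functor $\omega$ from $\U$ to $W$-modules with $\omega(\one)\cong W$. Its values are free of finite rank. An example is the pullback $a^*$ along any $a\in X(W)$. For a morphism $h$ we abbreviate $\omega(h)(v)$ to $h(v)$.

\begin{proposition}\label{p-key}
Let $\omega_1,\omega_2$ be fibre functors and let $r\geq0$.
\begin{enumerate}
\item Every natural transformation $\omega_1\to\omega_2$ on $\U'_r$ extends to $\U_r$.
\item There is $c\geq0$ with the following property. Let $b:\omega_1\to\omega_2$ be a natural transformation on $\U_r$ that vanishes on $\U'_r$. If $n\geq0$ and the residues of $E\in\U_r$ are divisible by $p^{n+c}$, then $b_E$ is divisible by $p^n$.
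\end{enumerate}
\end{proposition}

\subsection{The projective line}\label{ss-line}
We begin with the only case needed in Section \ref{s-mzv}: $X=\PP^1_W$, $D=a_0+\dots+a_s$, and $\omega_1,\omega_2$ are pullbacks along $W$-points. For $1\leq i\leq s$, let $\kappa_i$ be the logarithmic form with residue $-1$ at $a_i$, residue $1$ at $a_0$, and no other pole. Let $A$ be the free associative $W$-algebra on $T_1,\dots,T_s$ modulo the words of length $>r$, and put
\begin{equation}\label{e-KZ}
\mathcal E_r=\Bigl(\OO_{\hat X}\otimes A,\ d+\sum_i\kappa_iT_i\Bigr)\in\U_r,
\end{equation}
where $T_i$ acts by left multiplication.

Since $H^1(X,\OO_X)=0$, every $E\in\U_r$ has the form $(\OO_{\hat X}\otimes V,\,d+\sum\kappa_iT_i)$, where $V=H^0(\hat X,E)$ is an $A$-module on which $T_i$ acts as $-\Res_{a_i}$. Both fibre functors send $E$ to $V$. Every $v\in V$ is the image of $1$ under a morphism $\mathcal E_r\to E$. Hence a natural transformation $b$ on $\U_r$ is multiplication by $b_{\mathcal E_r}(1)\in A$, a polynomial in the residues. The objects of $\U'$ are trivial, the natural transformations on them are the scalars, and $b$ restricts to its constant term. This proves both assertions, with $c=0$.

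The general case requires two lemmas.

\begin{lemma}\label{l-universal}
For every $r$ there is a connection $P_r$, having a filtration with $r+1$ trivial graded pieces, with the following property. For every fibre functor $\omega$ there is $e\in\omega(P_r)$ such that
\begin{equation}\label{e-evaluation}
\Hom(P_r,E)\to\omega(E),\qquad h\mapsto h(e),
\end{equation}
is bijective for all $E\in\U_r$. Moreover, $\Ext^1(\one,\one)$ is torsion free.
\end{lemma}

\begin{proof}
We construct a tower $\dots\to P_1\to P_0=\one$ such that
\begin{equation}\label{e-hom}
\Hom(\one,M)\xrightarrow{\ \cong\ }\Hom(P_r,M)\qquad\text{for $M=\one$ and $M=\one/p$.}
\end{equation}
Suppose that $P_r$ is given. By \eqref{e-hom}, the map $\Hom(P_r,\one)\to\Hom(P_r,\one/p)$ is onto. The long exact sequence for multiplication by $p$ on $\one$ shows that $\Ext^1(P_r,\one)$ is torsion free, hence free, and that $\Ext^1(P_r,\one)/p$ injects into $\Ext^1(P_r,\one/p)$. A basis of $\Ext^1(P_r,\one)$ defines an extension
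$$
0\to\one^m\to P_{r+1}\to P_r\to0 .
$$
Its boundary map $\Hom(\one^m,M)\to\Ext^1(P_r,M)$ is bijective for $M=\one$, and therefore injective for $M=\one/p$. Thus \eqref{e-hom} holds for $P_{r+1}$, and the map $\Ext^1(P_r,\one)\to\Ext^1(P_{r+1},\one)$ is zero.

Let $e\in\omega(P_r)$ be any lift of a generator of $\omega(\one)$. By \eqref{e-hom}, the map \eqref{e-evaluation} is bijective for trivial $E$. By left exactness it is injective for all $E\in\U$.

We prove surjectivity by induction on $r$. It passes to quotients, so we may assume that $r\geq1$ and that $E$ has a trivial subobject $E_0$ with $E/E_0\in\U_{r-1}$. Let $v\in\omega(E)$. By induction, some morphism $P_{r-1}\to E/E_0$ sends the image of $e$ to the image of $v$. The obstruction to lifting it to $E$ lies in $\Ext^1(P_{r-1},E_0)$ and vanishes on $P_r$. We obtain $h:P_r\to E$ with $v-h(e)\in\omega(E_0)$. Adding a suitable morphism $P_r\to E_0$ to $h$, we achieve $h(e)=v$.
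\end{proof}

\begin{lemma}\label{l-saturation}
For every morphism $f:M\to E$ in $\U$ there are a subobject $N\subset E$ and an integer $c\geq0$ with $p^cN\subset f(M)\subset N$.
\end{lemma}

\begin{proof}
First let $M=\one$ and $f\neq0$. We show, by induction on the rank of $E$, that $f$ is a power of $p$ times an isomorphism onto a subobject. This is clear if $f$ factors through a trivial subobject, because a nonzero vector in $W^m$ is a power of $p$ times a member of a basis. Choose a subobject $E_0\cong\one$ of $E$. If $f$ does not factor through $E_0$, we apply induction to $\one\to E/E_0$. It shows that $f$ factors through a subobject $E_1\supset E_0$ with $E_1/E_0\cong\one$, and that $f$ lifts multiplication by a power of $p$ on $\one$. So the class of $E_1$ in $\Ext^1(\one,\one)$ is torsion, hence zero. Thus $E_1$ is trivial, as required.

In general we use induction on the rank of $M$. Choose a subobject $\one\subset M$, and let $N_0\subset E$ be the subobject attached to $f|_{\one}$. Take for $N$ the preimage of the subobject attached to $M/\one\to E/N_0$. The two exponents add.
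\end{proof}

\begin{proof}[Proof of Proposition \ref{p-key}]
Put $P=P_r$. Choose vectors $e\in\omega_1(P)$, and $e_a\in a^*P$ for each section $a$ of $D$, as in Lemma \ref{l-universal}. For $v$ in a basis of $a^*P$, let $f_{a,v}:P\to P$ be the morphism with $f_{a,v}(e_a)=\Res_a(v)$. Lemma \ref{l-saturation}, applied to the sum $\bigoplus_{a,v}P\to P$ of these maps, gives $N\subset P$ and $c$. As $a^*N$ contains the image of $\Res_a$, the quotient $P'=P/N$ lies in $\U'_r$. Let $e'\in\omega_1(P')$ be the image of $e$.

Let $h:P\to E$ be a morphism, where $E\in\U_r$ has residues divisible by $p^{n+c}$. Then $hf_{a,v}(e_a)=\Res_a(h(v))$ is divisible by $p^{n+c}$. By Lemma \ref{l-universal}, so is $hf_{a,v}$. Hence $h(p^cN)\subset p^{n+c}E$, that is,
\begin{equation}\label{e-small}
h|_N\in p^n\Hom(N,E).
\end{equation}
In particular, $h$ factors through $P'$ if $E\in\U'_r$.

By Yoneda's lemma, natural transformations $b$ on $\U_r$ correspond to vectors $w\in\omega_2(P)$, through the rule $b_E(h(e))=h(w)$. Given $b'$ on $\U'_r$, let $w$ be a lift of $b'_{P'}(e')$. The corresponding $b$ extends $b'$, by the factorization just noted. This proves (1). If $b$ vanishes on $\U'_r$, then $w$ maps to $b_{P'}(e')=0$, so $w\in\omega_2(N)$. Now (2) follows from \eqref{e-small}.
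\end{proof}

\section{Frobenius and base points}\label{s-frobenius}

This section collects standard definitions; see \cite[\S\S4, 6]{BO}, \cite[\S6]{Kat} and \cite[\S\S11, 15]{Del}.

\subsection{}\label{ss-frobenius}
A \emph{chart} is an affine open $U\subset\hat X$ with an \'etale coordinate $t$ such that $D\cap U=V(t)$, and with a lift $\phi$ of the absolute Frobenius such that $\phi^*t=ft^p$ for some $f\in1+p\OO(U)$. Charts cover $\hat X$.

Let $S$ be a $p$-torsion free $p$-adic formal scheme. Let $g,h:S\to U$ be morphisms that agree modulo $p$ and on $W$, with $g^*t=u\cdot h^*t$ and $u\in1+p\OO(S)$. For $E\in\U$ we have the \emph{Taylor isomorphism}
\begin{equation}\label{e-taylor}
g^*E\to h^*E,\qquad g^*v\mapsto\sum_{m\geq0}\frac{(u-1)^m}{m!}\,h^*\bigl(t^m\nabla_{\partial_t}^mv\bigr).
\end{equation}
Here $t^m\nabla_{\partial_t}^m=\theta(\theta-1)\cdots(\theta-m+1)$ with $\theta=\nabla_{t\partial_t}$. These operators tend to zero, because $\theta^p-\theta$ vanishes on $\one/p$ and so is nilpotent on $E/p$. Thus the series converges, also for $p=2$.

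The Taylor isomorphisms glue the connections $\phi^*E$ to a connection $FE$. The functor $F$ is exact and $F\one=\one$, so it preserves $\U$ and $\U_r$. We have
\begin{equation}\label{e-dlog}
\phi^*\frac{dt}{t}=p\,\frac{dt}{t}+\frac{df}{f}\in p\,\Omega^1_U(\log D).
\end{equation}
It follows that $\Res_a(FE)=p\cdot\sigma^*\Res_a(E)$ for every section $a$ of $D$. Therefore $F$ preserves $\U'$, and \emph{the residues of $F^nE$ are divisible by $p^n$}.

\begin{definition}
An \emph{$F$-fibre functor} $x$ consists of a fibre functor $\omega_x$ and natural $\sigma$-linear bijections $\eta_x:\omega_x(E)\to\omega_x(FE)$. Given two of them and a natural transformation $b:\omega_x\to\omega_y$, we define another natural transformation by
$$
(\Phi b)_E=\eta_y^{-1}\circ b_{FE}\circ\eta_x .
$$
The operator $\Phi$ is additive, and $\Hom(x,y)$ denotes its set of fixed points. The same definitions apply on $\U'$, $\U_r$ and $\U'_r$.
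\end{definition}

\subsection{Points with good reduction}\label{ss-good}
Let $a\in X(W)$ be disjoint from $D$. We take $\omega=a^*$ and
$$
\eta:\ a^*E\xrightarrow{\sigma^*}(a\sigma)^*E\xrightarrow{\eqref{e-taylor}}(\phi a)^*E=a^*FE .
$$
Applying this with $D=\emptyset$, we get an $F$-fibre functor on $\U'$ for every $a\in X(W)$. We say that an $F$-fibre functor $x$ on $\U$ \emph{lies over} $x_0\in X(k)$ if its restriction to $\U'$ is the one attached to some lift $a$ of $x_0$. In this case $\omega_x(\one)=W$.

\subsection{Tangent vectors}\label{ss-tangent}
Let $\xi$ be a nonzero tangent vector along a section $a$ of $D$. Fix a branch $\log:K^\times\to pW$ with $\log p\in p\Z_p$. In a chart around $a$ we have $\phi a=a\sigma$. We take $\omega=a^*$ and
\begin{equation}\label{e-tangent}
\eta(v)=\sum_{m\geq0}\frac{\lambda^m}{m!}\,\sigma^*(\Res_a^mv),\qquad
\lambda=\log\frac{\sigma(\xi(t))}{f(a)\,\xi(t)^p}\in pW .
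\end{equation}
This does not depend on the chart. Indeed, $\lambda$ is unchanged when $t$ is multiplied by a unit, and the gluing map $\phi^*E\to\phi'^*E$ has fibre $\exp\bigl(\log(f(a)/f'(a))\,\sigma^*\Res_a\bigr)$ at $a$. On $\U'$ only the term $m=0$ survives, so this $F$-fibre functor lies over the reduction of $a$.

\section{Proof of the main theorems}\label{s-main}

\begin{thm}\label{t-reduction}
Let $X$ and $D$ be as in \ref{ss-setup}, and let $x,y$ be any $F$-fibre functors on $\U$. Then restriction is a bijection
$$
\Hom(x,y)\to\Hom(x|_{\U'},y|_{\U'}).
$$
\end{thm}

\begin{proof}
It suffices to prove this for $\U'_r\subset\U_r$ and to pass to the limit over $r$. Let $b:\omega_x\to\omega_y$ be a natural transformation on $\U_r$ that vanishes on $\U'_r$. By \ref{ss-frobenius} and Proposition \ref{p-key}(2), the map $b_{F^{n+c}E}$ is divisible by $p^n$ for all $E\in\U_r$. Hence so is $(\Phi^{n+c}b)_E$. Thus
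\begin{equation}\label{e-contraction}
b|_{\U'_r}=0\quad\Longrightarrow\quad\lim_{n\to\infty}\Phi^nb=0 .
\end{equation}
This gives injectivity.

Now let $b'$ be a fixed point of $\Phi$ on $\U'_r$, and extend it to a natural transformation $b$ on $\U_r$ by Proposition \ref{p-key}(1). Then $\Phi b-b$ vanishes on $\U'_r$, so $\Phi^{n+1}b-\Phi^nb$ tends to zero. Therefore $\lim\Phi^nb$ exists. It is fixed by $\Phi$ and restricts to $b'$.
\end{proof}

\begin{thm}\label{t-path}
Let $X$ be $\PP^1_W$ or an elliptic curve, and let $D$ be as in \ref{ss-setup}. Let $x,y$ be $F$-fibre functors on $\U$ lying over $x_0,y_0\in X(k)$. In the elliptic case, suppose that $y_0-x_0$ has finite order prime to $p$. Then $\Hom(x,y)$ contains an isomorphism $\gamma_{y,x}$ that is the identity on $\one$. For $\PP^1_W$ it is unique.
\end{thm}

\begin{proof}
A natural transformation that is the identity on $\one$ is an isomorphism, by the five lemma. So Theorem \ref{t-reduction} allows us to assume $D=\emptyset$.

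The Taylor isomorphisms now make each $E\in\U$ a crystal on $X_0$ \cite[Theorem 6.6]{BO}. In these terms $F$ is the pullback by the absolute Frobenius, $\omega_x=x_0^*$, and $\eta_x$ expresses that $x_0$ commutes with the absolute Frobenius. Let $M$ be a finite sum of copies of $\one$, or of copies of $\one/p^n$. Its global horizontal sections $s$ give an isomorphism
$$
\tau_M:x_0^*M\to y_0^*M,\qquad s(x_0)\mapsto s(y_0).
$$
It is natural and compatible with tensor products. It commutes with $\eta$, since $F^*s$ is horizontal and $\eta_x(s(x_0))=(F^*s)(x_0)$, and likewise for $y$. On $\PP^1_W$ every object is trivial, so $\gamma_{y,x}=\tau$ is the unique solution.

Let $X$ be an elliptic curve, with origin chosen to lift $x_0$. By hypothesis there is a power $q>1$ of $p$ with $qy_0=y_0$. Let $\mu$ be multiplication by $q$. On $X_0$ it fixes $x_0$ and $y_0$ and commutes with the absolute Frobenius. So we have identifications $\omega_x\mu^*=\omega_x$, $\omega_y\mu^*=\omega_y$ and $F\mu^*=\mu^*F$, compatible with $\eta_x$ and $\eta_y$.

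For given $E$ and $n$, the connection $M=(\mu^m)^*E/p^n$ is a sum of copies of $\one/p^n$ for large $m$. Indeed, by induction on the rank we may assume that $E/p^n$ is an extension of $\one/p^n$ by such a sum. This extension is given by classes in the first de Rham cohomology of $X\otimes W/p^n$. There $\mu^*$ is multiplication by $q$, so $(\mu^n)^*$ splits the extension.

Define $\gamma_{y,x}$ on $E$, modulo $p^n$, to be $\tau_M$. This is independent of $m$, because $s$ and $\mu^*s$ have the same values at $x_0$ and $y_0$. Hence these maps are compatible as $n$ varies, and their limit inherits the properties of $\tau$ listed above.
\end{proof}

\begin{remark}\label{r-bad}
Besides the base points of \ref{ss-good} and \ref{ss-tangent}, the statement in \cite{Cha} lists points $a\in X(W)\setminus D(W)$ that reduce into $D$. For these, $\eta$ is defined as in \ref{ss-good}, using transport along horizontal sections on the punctured residue disc. Whenever this is an $F$-fibre functor over $W$, it lies over the reduction of $a$, and Theorem \ref{t-path} applies.

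In general, however, this $\eta$ is defined only over $K$, contrary to \cite[\S3.2]{Cha}. Take $\PP^1$ over $\Z_5$ with $D=\{0,1,\infty\}$, $a=5$, $\phi^*t=t^5$ and $\log5=0$. For the polylogarithm connection, the transport from $5$ to $5^5$ has the matrix entry $\Li_6(5^5)-\Li_6(5)$, where $\Li_6(z)=\sum_{n\geq1}z^n/n^6$. In these two series, the only term that is not integral is the term $1/5$ with $n=5$ in $\Li_6(5)$. So neither $\eta$ nor the Coleman integral $\Li_6(5)$ is integral.
\end{remark}

\subsection{Comparison with Coleman integration}
Let $k$ have $p^d$ elements, and let each of $x,y$ be a point with good reduction or a tangent vector that is nonzero modulo $p$. As de Rham cohomology commutes with inverting $p$, the category $\U\otimes\Q$ is that of unipotent connections on $(X\setminus D)_K$. This is equivalent to the category of unipotent overconvergent isocrystals on $X_0\setminus D$ \cite[Proposition 2.4.1]{CLS}, and the formulas of Section \ref{s-frobenius} are the usual ones for its Frobenius and base points.

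The theorem of Besser and Vologodsky states that exactly one tensor isomorphism $\beta:\omega_x\otimes K\to\omega_y\otimes K$ is fixed by $\Phi^d$; see \cite{Bes,Vol}, and \cite[\S1.2]{Fur} for tangent vectors. This is the Frobenius invariant path.

\begin{proposition}\label{p-comparison}
If $x,y$ also satisfy the hypotheses of Theorem \ref{t-path}, the isomorphism $\gamma_{y,x}$ constructed there equals $\beta$.
\end{proposition}

\begin{proof}
On $\U'$ both are tensor isomorphisms fixed by $\Phi^d$, so they agree there, by uniqueness for $D=\emptyset$. On $\U_r$ the denominators of $\beta$ are bounded, since $\beta_E(h(e))=h(\beta_{P_r}(e))$ in the notation of Lemma \ref{l-universal}. So \eqref{e-contraction} applies to $p^m(\beta-\gamma_{y,x})$ for some $m$. This transformation is fixed by $\Phi^d$, hence is zero.
\end{proof}

\section{Application to the valuations of multiple zeta values}\label{s-mzv}

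\subsection{}
We return to $X=\PP^1_W$ and the notation of \ref{ss-line}. Let $p^{[j]}$ be the ideal of $W$ generated by the elements $p^m/m!$ with $m\geq j$. We have $p^{[i]}p^{[j]}\subset p^{[i+j]}$, because binomial coefficients are integers. Let $A_j\subset A$ be the span of the words of length $j$. Then
$$
B=\bigoplus_{j=0}^rp^{[j]}A_j
$$
is a $\sigma$-stable subring of $A$, where $\sigma$ acts on coefficients. Its part $B_+$ of positive degree is a nilpotent ideal.

Every fibre of $\mathcal E_r$ is $A$. In the situation of Proposition \ref{p-comparison}, the coefficient of $T_{i_1}\cdots T_{i_j}$ in $\gamma_{y,x}(1)\in A$ is the Coleman integral $(-1)^j\int_x^y\kappa_{i_1}\cdots\kappa_{i_j}$.

\begin{thm}\label{t-bound}
Let each of $x,y$ be a point with good reduction or a tangent vector. Then $\gamma_{y,x}(1)\in B$ for every $r$. In other words, the coefficient of every word of length $j$ lies in $p^{[j]}$.
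\end{thm}

\begin{proof}
Write $E=\mathcal E_r$ and $\gamma=\gamma_{y,x}$, and trivialize all pullbacks of $E$ by the basis of words. For $m\geq1$, the section $t^m\nabla_{\partial_t}^m(1)$ involves only words of length between $1$ and $m$, while $(u-1)^m/m!$ lies in $p^{[m]}\OO_S$. Also, $\nabla$ commutes with right multiplication by words. So every Taylor isomorphism \eqref{e-taylor} for $E$ is left multiplication by an element of the group $1+\OO_S\otimes B_+$. Together with \eqref{e-tangent}, this shows that in charts around $x$ and $y$ we have
$$
\eta_x(v)=g_x\,\sigma(v),\qquad\eta_y(v)=g_y\,\sigma(v),\qquad\text{with }g_x,g_y\in1+B_+ .
$$
It also shows that the subsheaves $\OO_U\otimes B\subset\phi^*E$ glue to a subsheaf $L\subset FE$.

By \eqref{e-dlog}, the connection $d+\sum\phi^*(\kappa_i)T_i$ preserves $L$. The filtration of $L$ by word length has trivial graded pieces, so $L\in\U$. By naturality, $\gamma_{FE}$ maps $\omega_x(L)=B$ into $\omega_y(L)=B$. Therefore
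$$
g_y\,\sigma(\gamma_E(1))=\eta_y(\gamma_E(1))=\gamma_{FE}(\eta_x(1))=\gamma_{FE}(g_x)\in B .
$$
Since $g_y$ is a unit of $B$, the theorem follows.
\end{proof}

\begin{corollary}
For every prime $p$ and all positive integers $k_1,\dots,k_m$, Furusho's $p$-adic multiple zeta value satisfies
$$
\zeta_p(k_1,\dots,k_m)\in p^{[k_1+\dots+k_m]} .
$$
\end{corollary}

\begin{proof}
Take $W=\Z_p$ and $(a_0,a_1,a_2)=(\infty,0,1)$. With $z$ the standard coordinate, let $x$ be the tangent vector $\partial_z$ at $0$, and let $y$ be $-\partial_z$ at $1$. The horizontal sections of \eqref{e-KZ} are the solutions of the equation $dG=\bigl(\frac{T_1}{z}+\frac{T_2}{z-1}\bigr)G\,dz$.

By \cite[Theorem 2.5]{Fur}, the series $\beta(1)$, in the limit over $r$, is the $p$-adic Drinfel'd associator. Its coefficient at $T_1^{k_m-1}T_2\cdots T_1^{k_1-1}T_2$ is $(-1)^m\zeta_p(k_1,\dots,k_m)$, where the regularized value is meant if $k_m=1$. This word has length $k_1+\dots+k_m$, so Proposition \ref{p-comparison} and Theorem \ref{t-bound} give the claim.
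\end{proof}

\end{document}
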